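\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\opt}{\textrm{\sc OPT}}
\newcommand{\alg}{\textrm{\sc ALG}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Online Flow Time Scheduling of Multi-Task Jobs and Coflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many jobs consist of several tasks and are finished only when their last task is. Concurrent open shops and coflows are the standard examples. For jobs with one task, online algorithms with speed $1+\eps$ are known to be $O(1)$-competitive for weighted flow time. For jobs with up to $k$ tasks, the only guarantee we are aware of treats the tasks separately and loses a factor of $k$.

We give a $(1+\eps)$-speed algorithm that is $O(\log k)$-competitive for every fixed $\eps>0$, even when tasks must be assigned to unrelated machines. It rests on the potential function idea that Fox and Moseley developed for $\ell_q$-norms of flow time, used with $q\approx\log k$. We then determine how much speed a constant ratio requires. In the concurrent open shop, speed $O(\log\log k)$ suffices, and every randomized $s$-speed algorithm has ratio $\Omega((\log\log k)/s)$. In particular, there is no $O(1)$-speed $O(1)$-competitive algorithm. For coflows we obtain the same $\Theta(\log\log k)$ threshold and a $(4+\eps)$-speed $O(\log k)$-competitive algorithm.
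\end{abstract}

\section{Introduction}

A request to a cluster is usually split into pieces that are served in different places, and the client waits for the slowest piece. We study the resulting scheduling problem. There are $m$ machines. Job $J_j$ is released at time $r_j\ge0$, has weight $w_j>0$, and consists of at most $k$ \emph{tasks}. Task $a$ needs time $p_{ia}\in(0,\infty]$ on machine $i$. Preemption is allowed, and different tasks of a job may run simultaneously. The job completes at the time $C_j$ when its last task does. Its \emph{flow time} is $F_j=C_j-r_j$, and the objective is $\sum_jw_jF_j$. An \emph{online} scheduler learns all the data of a job at its release. We assume that it knows the bound $k$.

Two related models have received particular attention. In the \emph{concurrent open shop}, every task is tied to one machine and the tasks of a job are on different machines, so $k\le m$. In \emph{coflow scheduling} \cite{CS12}, a job is a collection of transfers between the input and output ports of a switch, and the transfers served at any moment must form a matching. For coflows, $k$ denotes the largest number of ports used by a job.

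Constant factor algorithms are known in both models for the sum of completion times. Flow time is harder. Garg, Kumar and Pandit showed that no online algorithm for the concurrent open shop is $o(\sqrt m)$-competitive \cite{GKP07}. We therefore use resource augmentation \cite{KP00}. An algorithm is \emph{$s$-speed $c$-competitive} if, on machines of speed $s$, its cost is at most $c$ times the optimal cost on machines of speed one.

When $k=1$, speed $1+\eps$ gives a constant ratio even on unrelated machines \cite{CGKM09,AGK12}. Applying these algorithms to each task separately gives ratio $O(k)$ for fixed $\eps$. We know of no better bound with any constant speed. To our knowledge it has also been open whether some constant speed gives a constant ratio in the concurrent open shop or for coflows.

The difficulty is that the value of working on a task depends on the other machines. Effort spent on a task is wasted if a sibling task is later held up elsewhere. Our first result reduces the loss exponentially.

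\begin{theorem}\label{thm:main}
For $0<\eps\le1$ there is a deterministic $(1+\eps)$-speed $O(\eps^{-3}\log(2k/\eps))$-competitive algorithm for the weighted flow time of jobs with at most $k$ tasks on unrelated machines.
\end{theorem}

The algorithm assigns every task to a machine at its release and never moves it. The optimal schedule is allowed to migrate tasks.

Our starting point is the analysis of SRPT by Fox and Moseley \cite{FM11}. To bound the $\ell_q$-norm of flow time, they raise to the power $q$ the sum of a job's age and $1/\eps$ times the work by which the algorithm lags behind the optimum. The extra speed makes time and work interchangeable, so a very high power of the delay can be controlled through a quantity that is linear in work. We take $q\approx\log k$, where the $\ell_q$-norm of the delays of a job's tasks is essentially their maximum. We also replace ``age plus lag'' by a backlog that the scheduler can compute. The potential then serves as a price list, from which each arriving job chooses a target delay.

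Some dependence on $k$ is necessary. The next two theorems show that a constant ratio requires speed exactly $\Theta(\log\log k)$.

\begin{theorem}\label{thm:const}
For $k\ge4$ there is a deterministic $O(\log\log k)$-speed $O(1)$-competitive algorithm for weighted flow time in the concurrent open shop.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $s\ge1$, every randomized $s$-speed algorithm for the concurrent open shop has competitive ratio $\Omega((\log\log k)/s)$ against an oblivious adversary. This holds with unit weights and at most $k$ machines.
\end{theorem}

A short reduction carries all three results over to switches.

\begin{theorem}\label{thm:coflow}
For the weighted flow time of coflows there is a $(4+\eps)$-speed $O(\log k)$-competitive algorithm for every fixed $\eps>0$. Speed $\Theta(\log\log k)$ is necessary and sufficient for a constant ratio.
\end{theorem}

\noindent{\bf Related Work:} For weighted completion time, see \cite{GKP07,MQSSU10} on the concurrent open shop and \cite{QSZ15,AKPY17} on coflows. Kulkarni and Li gave a polylogarithmic offline approximation for flow time in the concurrent open shop \cite{KL18}. Moseley, Dasgupta, Kumar and Sarl\'os gave online algorithms with speed $1+\eps$ for map-reduce jobs on identical machines, and on unrelated machines for jobs with one map task and one reduce task \cite{MDKS11}. Flow time in a switch has been studied for jobs that consist of a single transfer \cite{DM20,JRS20}, where speed $2+\eps$ gives a constant ratio \cite{DM20}. The general frameworks of \cite{IKM18,CIP25} give each job a single processing rate, and so do not express a maximum over separately processed tasks.

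Besides \cite{FM11}, we draw on several known ideas. Making the choice that least increases a power of the load comes from online load balancing \cite{AAGKKV95}. It was applied to $\ell_q$-norms of flow time on unrelated machines in \cite{IM11,AGK12}. Section~\ref{sec:const} uses admission control with exponential prices in the manner of Awerbuch, Azar and Plotkin \cite{AAP93}. Our lower bound repeatedly narrows a set of machines, as does that of Azar, Naor and Rom \cite{ANR95}.

\section{Preliminaries}\label{sec:prelim}

We write $\alg$ and $\opt$ for the costs of the algorithm and of a fixed optimal schedule. The flow time of $J_j$ in the latter is $F_j^*$. The optimal schedule may process a task on several machines, but on only one at a time. Jobs with equal release times are presented one after another.

The algorithm of Theorem~\ref{thm:main} has the following form. At its release, task $a$ is placed on a machine, where it has size $p_a$, and is given a \emph{density} $\rho_a>0$. Each machine has speed $s$ and runs its unfinished task of highest density. Let $F_a$ be the time from the release of $a$ to its completion.

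Put $\sigma=s-\eps$. For machine $i$ and threshold $\theta>0$ we define the \emph{virtual backlog} $B_i(\theta,t)$. It is initially zero. It jumps by $p_a$ whenever a task with $\rho_a\ge\theta$ is placed on $i$, and it decreases at rate $\sigma$ while it is positive. For an integer $q\ge1$, let
\[
Y_i(t)=\int_0^\infty B_i(\theta,t)^q\dd\theta,\qquad
Y=\sum_i\int_0^\infty Y_i(t)\dd t .
\]
The virtual backlog drains more slowly than the real one, so it records both the outstanding work and the time for which that work has waited. Thus it plays the role of age plus lag in \cite{FM11}, as the next lemma shows.

\begin{lemma}\label{lem:delay}
We have $\sum_a\rho_ap_aF_a^q\le 2s(2/\eps)^q\,Y$.
\end{lemma}

\begin{proof}
Fix $i$ and $\theta$, and consider only the tasks on $i$ of density at least $\theta$. Let $R(t)$ be their remaining work and write $B(t)=B_i(\theta,t)$. The two functions have the same jumps. While $R$ is positive it decreases at rate $s>\sigma$. Hence $B\ge R$ always, and $B-R$ grows at rate $\eps$ while $R>0$. In particular, if $R>0$ throughout $(t-x,t)$, then $B(t)\ge\eps x$.

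For $\lambda>0$, let $U$ be the union of the time intervals in which tasks with $F_a>\lambda$ are released and unfinished. These tasks have total size at most $s|U|$. Every component of $U$ is longer than $\lambda$, and $B\ge\eps\lambda/2$ on all of it except possibly the first $\lambda/2$ time units. Therefore
\[
\sum_{a:\,F_a>\lambda}p_a\le 2s\,\bigl|\{t:2B(t)/\eps\ge\lambda\}\bigr| .
\]
Multiplying by $q\lambda^{q-1}$ and integrating over $\lambda$ gives
\[
\sum_ap_aF_a^q\le2s(2/\eps)^q\int_0^\infty B(t)^q\dd t .
\]
Now integrate over $\theta$ and sum over $i$. Task $a$ is counted exactly when $\theta\le\rho_a$.
\end{proof}

\subsection{Potential Function Analysis}

Our potential function is
\[
\Phi(t)=\frac1{q+1}\sum_i\int_0^\infty B_i(\theta,t)^{q+1}\dd\theta .
\]
It vanishes before the first release and at all sufficiently late times. It changes as follows.

\medskip\noindent\emph{Job Arrival:} Placing the tasks of $J_j$ increases $\Phi$ by some amount $\Delta_j$. The algorithm will be designed to keep this amount small.

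\medskip\noindent\emph{Job Completion:} Completions do not affect the virtual backlogs, so they do not affect $\Phi$.

\medskip\noindent\emph{Running Condition:} Between arrivals, $\frac{\mathrm d}{\mathrm dt}\Phi(t)=-\sigma\sum_iY_i(t)$.

\medskip The total increase equals the total decrease, which gives
\begin{equation}\label{eq:balance}
\sum_j\Delta_j=\sigma Y .
\end{equation}

\section{Speed $1+\eps$}\label{sec:scalable}

Assume $0<\eps\le1/5$, and set
\[
s=1+5\eps,\qquad \sigma=1+4\eps,\qquad
q=\lceil\log_2(4k/\eps)\rceil,\qquad \Lambda=14q/\eps .
\]

When $J_j$ arrives, the algorithm chooses a \emph{quote} $D$, which is an integer power of two. A quote determines the number
\[
\omega_j(D)=\frac{w_jD}{(\Lambda D)^q},
\]
and task $a$ receives density $\omega_j(D)/p_{ia}$ if it is placed on machine $i$. Thus a smaller quote buys a higher priority. Using the backlogs just before $J_j$ is placed, define for $p_{ia}\le D$ the price
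\[
c_{ia}(D)=p_{ia}\int_0^{\omega_j(D)/p_{ia}}\bigl(B_i(\theta,r_j^-)+2D\bigr)^q\dd\theta .
\]
Let $K_j(D)$ be the value of the following linear program, or $\infty$ if it is infeasible. It has a variable $x_{ia}\ge0$ for each task $a$ of $J_j$ and each machine $i$ with $p_{ia}\le D$.
\[
\min\ \sum_{i,a}c_{ia}(D)x_{ia}
\quad\text{subject to}\quad
\sum_ix_{ia}=1\ \ \forall a,\qquad
\sum_ap_{ia}x_{ia}\le D\ \ \forall i .
\]
The algorithm chooses the quote $D_j$ that minimizes $w_jD+K_j(D)$. A minimizer exists because the program is infeasible for small $D$ and $w_jD\to\infty$.

Shmoys and Tardos \cite{ST93} proved that any feasible solution of this program can be rounded, in polynomial time, to an assignment of no greater cost that places at most $2D$ work on each machine. The algorithm places the tasks according to this rounding of an optimal solution for $D_j$.

\medskip\noindent\emph{Job Arrival:} Let $v_i(\theta)\le2D_j$ be the work of density at least $\theta$ that $J_j$ places on machine $i$. By convexity,
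\begin{equation}\label{eq:jump}
\Delta_j\le\sum_i\int_0^\infty v_i(\theta)\bigl(B_i(\theta,r_j^-)+2D_j\bigr)^q\dd\theta\le K_j(D_j),
\end{equation}
since the middle expression is the total price of the assignment.

We compare $D_j$ with the power of two $D_j^*\in[F_j^*/\eps,\,2F_j^*/\eps)$.

\begin{lemma}\label{lem:compare}
We have $\sum_jK_j(D_j^*)\le(1+3\eps)Y+\sum_jw_jD_j^*$.
\end{lemma}

\begin{proof}
Fix $J_j$ and write $D=D_j^*$. Let $x^*_{ia}$ be the fraction of task $a$ that the optimal schedule processes on machine $i$, and let $T_{ia}$ be the set of times at which it does so. Then $T_{ia}\subseteq[r_j,r_j+F_j^*]$ and $|T_{ia}|=p_{ia}x^*_{ia}$.

Since $\sum_ip_{ia}x^*_{ia}\le F_j^*\le\eps D$, at most an $\eps$ fraction of $a$ is processed on machines with $p_{ia}>D$. Discard this part and rescale the rest. We obtain a fractional assignment $x$ with $x_{ia}\le x^*_{ia}/(1-\eps)$. It places at most $F_j^*/(1-\eps)\le D$ work on each machine, so it is feasible.

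For $t\in T_{ia}$ we have $B_i(\theta,r_j^-)\le B_i(\theta,t)+\sigma F_j^*\le B_i(\theta,t)+D$. Moreover, every $B\ge0$ satisfies
\[
(B+3D)^q\le(1+\eps)B^q+(\Lambda D/2)^q .
\]
Indeed, if $B\ge6qD/\eps$, the left side is at most $e^{\eps/2}B^q$. Otherwise $B+3D\le7qD/\eps=\Lambda D/2$. It follows that
\[
c_{ia}(D)\le(1+\eps)p_{ia}Y_i(t)+2^{-q}w_jD\qquad\text{for all }t\in T_{ia}.
\]
Average this over $t\in T_{ia}$, multiply by $x_{ia}$, and sum. As $\sum_{i,a}x_{ia}\le k\le2^q$, we get
\[
K_j(D)\le\frac{1+\eps}{1-\eps}\sum_{i,a}\int_{T_{ia}}Y_i(t)\dd t+w_jD .
\]
For a fixed machine, the sets $T_{ia}$ are disjoint over all tasks of all jobs. Summing over $j$ and using $(1+\eps)/(1-\eps)\le1+3\eps$ completes the proof.
\end{proof}

\noindent{\bf Final Analysis:} By \eqref{eq:balance}, \eqref{eq:jump}, the choice of $D_j$, and Lemma~\ref{lem:compare},
\[
\sum_jw_jD_j+(1+4\eps)Y
\le\sum_j\bigl(w_jD_j^*+K_j(D_j^*)\bigr)
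\le2\sum_jw_jD_j^*+(1+3\eps)Y .
\]
Since $Y$ is finite, this yields
\begin{equation}\label{eq:quotes}
\sum_jw_jD_j+\eps Y\le\frac4\eps\,\opt .
\end{equation}

For every $Z>0$, the flow time of a job satisfies
\[
F_j=\max_{a\in J_j}F_a\le Z+Z\sum_{a\in J_j}(F_a/Z)^q .
\]
Take $Z=4\Lambda D_j/\eps$, and recall that $\rho_ap_a=\omega_j(D_j)$ for each task of $J_j$. Then
\[
w_jF_j\le\frac{4\Lambda}\eps\Bigl(w_jD_j+(\eps/4)^q\sum_{a\in J_j}\rho_ap_aF_a^q\Bigr).
\]
We sum over $j$ and apply Lemma~\ref{lem:delay}. As $s\le2$ and $4\cdot2^{-q}\le\eps$, inequality \eqref{eq:quotes} gives
\[
\alg\le\frac{4\Lambda}\eps\Bigl(\sum_jw_jD_j+\eps Y\Bigr)\le\frac{224\,q}{\eps^3}\,\opt .
\]
Replacing $\eps$ by $\eps/5$ proves Theorem~\ref{thm:main}. \qed

\section{A Constant Competitive Ratio}\label{sec:const}

We turn to the concurrent open shop. Let $p_{ij}$ be the work of $J_j$ on machine $i$, which is zero if it has no task there. Note that $\max_ip_{ij}\le F_j^*$.

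The factor $q$ in Section~\ref{sec:scalable} arises because a price is stable only over periods about $q$ times shorter than the delay it protects. We now use prices only between time scales that differ by such a factor. There are about $\log q$ scales in between, and we give each its own share of the machine.

Let $h$ be the least integer $h\ge2$ for which $Q=2^h$ satisfies $e^Q\ge200kQ$. Then $h=O(\log\log k)$. Put $\delta=1/(100k)$. Each machine has speed $18h$ and is divided, by time sharing, into $h$ \emph{lanes} of speed $18$. The algorithm has three parts.

\medskip\noindent\emph{Gates:} For every integer $g$ and machine $i$ there is a price $y_{ig}(t)$. It is initially zero, and between jumps it decays according to $y_{ig}'=-y_{ig}/2^g$. When $J_j$ is released, let $\pi_{jg}=\sum_ip_{ij}\,y_{ig}(r_j^-)$. The job \emph{passes gate $g$} if
\[
\max_ip_{ij}\le2^g\qquad\text{and}\qquad\pi_{jg}\le2^gw_j .
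\]
In that case every $y_{ig}$ is multiplied by $1+p_{ij}/2^{g+2}$. The job is \emph{eligible at level $\ell$} if it passes all gates $g\ge\ell$. The logarithm of a price is again a virtual backlog: it rises with admitted work and drains at a fixed rate.

\medskip\noindent\emph{Selection:} For an integer $\ell$, suppose $r_j\in[n2^\ell,(n+1)2^\ell)$ with $n$ an integer. The \emph{level-$\ell$ window} of $J_j$ is $[(n+2)2^\ell,(n+3)2^\ell)$. At the start of a window, its \emph{candidates} are the unfinished jobs that have this window and are eligible at level $\ell$. We solve the following program over the candidates:
\[
\min\ \sum_jw_j(1-x_j)\quad\text{subject to}\quad
\sum_jp_{ij}x_j\le2^{\ell+1}\ \ \forall i,\qquad 0\le x_j\le1 .
\]
We \emph{select} the jobs with $x_j\ge1/2$. Their total work on each machine is at most $4\cdot2^\ell$. Each selected job makes a \emph{deposit}: it adds $\delta w_j$ to $y_{i,\ell-h}$ for every machine $i$ on which it has a task. Selections at a given time precede the releases at that time.

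\medskip\noindent\emph{Processing:} During its level-$\ell$ window, the unfinished work of a job selected at level $\ell$ is available in lane $\ell\bmod h$ of each machine. Every lane processes available work of the lowest level. Work done on a task in any lane or window counts toward its completion.

\medskip
At any time only finitely many prices are positive, so eligibility can be decided at release. On a finite instance and for all large $\ell$, every job is eligible at level $\ell$ and the total work is at most $2^\ell$. All remaining jobs are then selected and completed. In particular, $\alg$ is finite.

Let $W_g^*$ be the total weight of the jobs with $F_j^*>2^g$. Summing a geometric series for each job gives
\begin{equation}\label{eq:optlevels}
\sum_g2^gW_g^*\le2\,\opt .
\end{equation}
Let $E_g$ be the sum of all deposits into the prices of gate $g$, and let
\[
P_g=\sum_i\int_0^\infty y_{ig}(t)\dd t ,
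\]
which is finite. A job selected at level $\ell$ has $F_j>2^\ell$, and it deposits at most $k\delta w_j$ into gate $\ell-h$. Hence
\begin{equation}\label{eq:deposits}
\sum_g2^gE_g\le\frac{2k\delta}{Q}\,\alg\le\frac{\alg}{200}.
\end{equation}

Call a job \emph{late at level $\ell$} if it is unfinished at the end of its level-$\ell$ window. Such a job failed a gate $g\ge\ell$, or was a candidate and was not selected, or was selected and not completed. We bound these three cases in turn.

\begin{lemma}\label{lem:gate}
Let $G_g$ be the total weight of the jobs that fail gate $g$. Then
\[
P_g\le2^g(W_g^*+4E_g)\qquad\text{and}\qquad 2^gG_g\le2^gW_g^*+3P_g .
\]
\end{lemma}

\begin{proof}
Write $u=2^g$, and call $J_j$ \emph{short} if $F_j^*\le u$. The optimal schedule processes a short job within $[r_j,r_j+u]$. Throughout this interval $y_{ig}(t)\ge y_{ig}(r_j^-)/e$. Each machine of the optimal schedule has speed one, so
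\begin{equation}\label{eq:short}
\sum_{j\text{ short}}\pi_{jg}\le eP_g .
\end{equation}

The total decay of the prices of gate $g$ is $P_g/u$, and this equals the sum of their jumps. A passing job contributes $\pi_{jg}/(4u)$ to the jumps. Passing jobs that are not short have $\pi_{jg}\le uw_j$ and total weight at most $W_g^*$. Thus
\[
P_g=\frac14\sum_{j\text{ passes}}\pi_{jg}+uE_g\le\frac e4P_g+\frac u4W_g^*+uE_g .
\]
The first claim follows because $1-e/4>1/4$.

A short job has $\max_ip_{ij}\le u$, so it fails only if $uw_j<\pi_{jg}$. The second claim now follows from \eqref{eq:short}.
\end{proof}

\begin{lemma}\label{lem:select}
The candidates at level $\ell$ that are not selected have total weight at most $2W_\ell^*$.
\end{lemma}

\begin{proof}
Fix a window. The optimal schedule processes all its candidates with $F_j^*\le2^\ell$ within one interval of length $2^{\ell+1}$. It is therefore feasible to set $x_j=1$ for these candidates and $x_j=0$ for the others. Each unselected candidate contributes more than $w_j/2$ to the optimal value of the program. Sum over the windows of level $\ell$.
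\end{proof}

The third case is treated by the following lemma, whose proof we defer to Section~\ref{sec:miss}.

\begin{lemma}\label{lem:miss}
Let $M_\ell$ be the total weight of the jobs that are selected at level $\ell$ and are late at that level. Then $2^\ell M_\ell\le P_{\ell-h}$.
\end{lemma}

\noindent{\bf Final Analysis:} Job $J_j$ is late at every level $\ell$ with $3\cdot2^\ell<F_j$. The sum of $2^\ell$ over these levels is at least $F_j/3$. The three lemmas give
\begin{align*}
\frac{\alg}3
&\le\sum_\ell2^\ell\Bigl(\sum_{g\ge\ell}G_g+2W_\ell^*+M_\ell\Bigr)\\
&\le4\sum_g2^gW_g^*+7\sum_gP_g
\ \le\ 11\sum_g2^gW_g^*+28\sum_g2^gE_g .
\end{align*}
By \eqref{eq:optlevels} and \eqref{eq:deposits}, $\alg\le66\,\opt+0.42\,\alg$. Hence $\alg\le114\,\opt$, which proves Theorem~\ref{thm:const}. \qed

\section{Proof of Lemma~\ref{lem:miss}}\label{sec:miss}

We show that a selected job can be late only if a price on one of its machines grows by a factor $e^Q$. Put $g=\ell-h$ and $u=2^g$, so that $2^\ell=Qu$. Attribute each job counted in $M_\ell$ to one machine on which its task is unfinished at the end of its window.

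Fix a level-$\ell$ window $[t,t')$ and a machine $i$. Suppose that the jobs of this window attributed to $i$ have total weight $W>0$. Immediately after the deposits at time $t$, we have $y_{ig}\ge\delta W$.

Throughout the window, lane $\ell\bmod h$ of machine $i$ is busy with work of level at most $\ell$. It performs $18\cdot2^\ell$ units of work. At most $4\cdot2^\ell$ of these have level $\ell$, and the rest have level at most $\ell-h$.

Consider a level $\ell'\le\ell-h$. Its windows that meet $[t,t')$ are contained in $[t,t')$, and only the first two of them belong to jobs released before $t$. The work done on such jobs at all these levels is therefore at most
\[
\sum_{\ell'\le\ell-h}8\cdot2^{\ell'}=16\cdot2^{\ell-h}\le4\cdot2^\ell .
\]
So at least $10\cdot2^\ell=10Qu$ units of work belong to jobs that were released in $[t,t')$ and are eligible at some level $\ell'\le g$. All these jobs passed gate $g$.

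A passing job has $p_{ij}\le u$, so it multiplies $y_{ig}$ by $1+p_{ij}/(4u)\ge e^{p_{ij}/(5u)}$. Together these jobs multiply the price by at least $e^{2Q}$. Decay over the window divides it by $e^Q$, and no other event lowers it. Consequently $y_{ig}(t')\ge\delta We^Q$, and
\[
\int_{t'}^{t'+u}y_{ig}(\tau)\dd\tau\ \ge\ \frac u2\,\delta We^Q\ \ge\ QuW\ =\ 2^\ell W .
\]
The second inequality is our condition $e^Q\ge200kQ$. The intervals $[t',t'+u)$ are disjoint for different windows of level $\ell$. Summing over windows and machines proves the lemma. \qed

\section{A Lower Bound}

We prove Theorem~\ref{thm:lower} by giving a distribution over instances with unit weights. For an integer $L\ge1$, let $H=2^{L-1}$ and $b=2H$. The machines are the vectors in $\{1,\dots,b\}^H$. One machine $z$ is drawn uniformly at random and is hidden from the algorithm.

For each $\ell\in\{0,\dots,L-1\}$, partition $[0,H)$ into intervals of length $2^\ell$. There are fewer than $b$ intervals in all, and their lengths sum to $HL$. For each such interval $I=[t,t')$ we release at time $t$ the $b$ jobs $(I,1),\dots,(I,b)$. Job $(I,c)$ has a task of size $2s|I|/L$ on every machine $x$ with
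\[
(x_1,\dots,x_t)=(z_1,\dots,z_t)\qquad\text{and}\qquad x_{t'}=c .
\]
Exactly one of these jobs has a task on $z$, namely $(I,z_{t'})$. We call it \emph{special}.

\begin{lemma}
Every $s$-speed algorithm has $\mathbb E[\alg]\ge bHL/2$.
\end{lemma}

\begin{proof}
For $I=[t,t')$, let $f_I$ be the expected fraction of its $b$ jobs that are complete at time $t'$. The input before time $t'$ depends only on $z_1,\dots,z_{t'-1}$, so the set of completed jobs is independent of $z_{t'}$. The special job of $I$ is therefore complete at time $t'$ with probability $f_I$.

Machine $z$ performs at most $sH$ work by time $H$. Hence $\sum_I(2s|I|/L)f_I\le sH$, that is, $\sum_I|I|f_I\le HL/2$. A job of $I$ that is not complete at time $t'$ has flow time at least $|I|$. So $\mathbb E[\alg]\ge b\sum_I|I|(1-f_I)\ge bHL/2$.
\end{proof}

\begin{lemma}
For every $z$ we have $\opt\le7sbH$.
\end{lemma}

\begin{proof}
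On each machine, give priority to the tasks of non-special jobs, smallest original size first. Process special jobs in the remaining time.

Machine $z$ has only special jobs. Consider $x\ne z$, and let $d$ be the first coordinate in which $x$ differs from $z$. If a non-special job of $[t,t')$ has a task on $x$, then $t<d\le t'$. Only one interval of each length has this property, so $x$ has at most one non-special task of each size. The sizes form a geometric sequence, and hence a non-special job of $I$ has flow time at most $4s|I|/L$. These jobs cost at most $4sbH$ in total.

Each machine receives at most $2sH$ work, so all jobs complete by time $H+2sH\le3sH$. There are fewer than $b$ special jobs, and they cost at most $3sbH$.
\end{proof}

Some instance thus forces an expected ratio of at least $L/(14s)$. The number of machines is $2^{L2^{L-1}}$. The largest $L$ for which this is at most $k$ satisfies $L=\Theta(\log\log k)$, which proves Theorem~\ref{thm:lower}. \qed

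\section{Coflows}

A coflow instance defines a concurrent open shop instance. Its machines are the ports, and the task of a job at a port is the total size of the job's transfers through that port. Every switch schedule induces a shop schedule with the same completion times, so the shop optimum is at most the coflow optimum.

\begin{lemma}\label{lem:switch}
Let $\gamma>0$. An online shop schedule of speed $s$ with flow times $F_j$ can be converted online into a switch schedule of speed $4s(1+1/\gamma)$ with flow times at most $(1+\gamma)F_j$.
\end{lemma}

\begin{proof}
Simulate the shop schedule, and \emph{activate} $J_j$ at its simulated completion time $A_j=r_j+F_j$. Jobs with smaller $F_j$ have higher priority, with ties broken by index. At every moment, scan the unfinished transfers of activated jobs in order of priority, and serve each transfer whose two ports are still free.

Suppose some job is unfinished at time $A_j+\gamma F_j$, and let $J_j$ be such a job of highest priority. One of its transfers, between ports $u$ and $v$, is unfinished throughout $[A_j,A_j+\gamma F_j]$. At every moment of this interval, $u$ or $v$ serves $J_j$ or a job of higher priority. These jobs therefore have at least $4s(\gamma+1)F_j$ work at the two ports.

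Any job $J_{j'}$ served in this way has $F_{j'}\le F_j$ and $A_{j'}\le A_j+\gamma F_j$. By the choice of $j$, it also has $A_{j'}+\gamma F_{j'}\ge A_j$. So the shop schedule processes all of it within $[A_j-(\gamma+1)F_j,\ A_j+\gamma F_j]$. The total work of these jobs at $u$ and $v$ is then at most $2s(2\gamma+1)F_j$, a contradiction.
\end{proof}

Apply the lemma to Theorem~\ref{thm:main} with $\gamma=\Theta(1/\eps)$, and to Theorem~\ref{thm:const} with $\gamma=1$. This gives both algorithms of Theorem~\ref{thm:coflow}. The lower bound follows from Theorem~\ref{thm:lower}, because a switch in which input $i$ sends only to output $i$ is a concurrent open shop. \qed

\section{Conclusion}

For the concurrent open shop and for coflows, a constant competitive ratio for weighted flow time requires speed exactly $\Theta(\log\log k)$. Speed $1+\eps$ already gives ratio $O(\log k)$ for multi-task jobs on unrelated machines. We have not determined the best ratio at a fixed constant speed, which lies between $\Omega(\log\log k)$ and $O(\log k)$. It would also be interesting to lower the speed $4+\eps$ for coflows, and to learn what is possible when task sizes are not revealed at release.

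\end{document}
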